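\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand\I{\mathbb{I}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Map{\operatorname{Map}}
\newcommand\pt[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Prescribing the number of composants]
{Hereditarily indecomposable preimages with a prescribed number of composants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart, van Mill and Pol proved that every continuum is a weakly confluent image
of a one-dimensional hereditarily indecomposable continuum of the same weight.
We show that, if this weight~$\kappa$ is uncountable, one can also prescribe
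the number of composants of the preimage. It can be any nonzero cardinal up
to~$\kappa$, or any power $\theta^\nu$ of two such cardinals, for
instance~$2^\kappa$. The preimage has $\dim=\ind=\Ind=1$.
In particular there is, in ZFC, a hereditarily indecomposable continuum with
exactly one composant, and every nonzero cardinal is the number of composants
of a hereditarily indecomposable continuum.

The proof combines an extension theorem for maps on hereditarily
indecomposable continua with a tower of retractions of length~$\omega_1$ in
which all unwanted composants die out.

If $2^\kappa=\kappa^+$ then we obtain every value that is possible at all.
We close by showing that ZFC does not prove that every cardinal between
$\kappa$ and~$2^\kappa$ occurs.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Hereditarily indecomposable continua}

A \emph{continuum} is a nonempty compact connected Hausdorff space, and maps
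are continuous. A continuum is \emph{hereditarily indecomposable}, HI for
short, if any two of its subcontinua that meet are comparable under inclusion.
We use three standard facts without comment: monotone images of HI continua
are HI, inverse limits of HI continua are HI, and a proper subcontinuum of an
HI continuum is nowhere dense in it.

New HI continua will be recognized by the following test.

\begin{lemma}\label{test}
Let $q$ map a compact Hausdorff space~$C$ onto an HI continuum. Assume that
the fibers of~$q$ are HI continua, and that every subcontinuum of~$C$ is
contained in a fiber or is a union of fibers. Then $C$ is an HI continuum.
\end{lemma}

\begin{proof}
The space $C$ is connected because $q$ is closed and monotone. If two
subcontinua $L$ and~$L'$ meet then we may assume $q[L]\subseteq q[L']$. If
$L'$ is a union of fibers then $L\subseteq L'$. Otherwise $L$ and~$L'$ lie in
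one fiber, where they are comparable.
\end{proof}

\subsection{Weakly confluent maps}

A map $f:Y\to X$ is \emph{weakly confluent} if each subcontinuum of~$X$ is of
the form $f[L]$, with $L$ a subcontinuum of~$Y$. Retractions and monotone
surjections between continua have this property, and it is preserved by
composition. The following theorem is due to Ma\'ckowiak and Tymchatyn
\cite[(19.3)]{MT} in the metric case and to Hart, van Mill and Pol
\cite[Theorem~4.4]{HvMP} in general; see also~\cite{HvdS}.

\begin{theorem}\label{HvMP}
For every continuum~$X$ there are a one-dimensional HI continuum~$H$ of the
same weight and a weakly confluent map of~$H$ onto~$X$.
\end{theorem}

This is the theorem that we strengthen, in Theorem~\ref{main}. It is also the
source of all HI continua in our construction.

\subsection{Composants}

The \emph{composant} of a point in a nondegenerate continuum is the union of
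the proper subcontinua that contain the point. The composants of an
indecomposable continuum form a partition of it, and in the metric case there
are exactly $2^{\aleph_0}$ of them~\cite{Maz}.

Bellamy~\cite{Bel} constructed nonmetric indecomposable continua with two
composants and with one. Smith showed that the number of composants can be
arbitrarily large~\cite{Sm76}, that every continuum is a retract of an
indecomposable continuum with one, or two, composants~\cite{Sm80}, and that
there is an HI continuum with exactly two composants~\cite{Sm84}. The
examples of Bellamy and Smith with one composant are made by identifying two
points from different composants, and this destroys hereditary
indecomposability. The other known examples are \v{C}ech--Stone remainders,
under additional set-theoretic hypotheses; see the introduction
of~\cite{And}. For the remainder of the half line the values one, two and
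three are all consistent~\cite{Bla,Mil}, but that continuum is not HI.

We know of no earlier HI continuum with exactly one composant. Nor do we know
of an earlier ZFC example of an indecomposable continuum with exactly three,
or exactly~$\aleph_0$, composants. Theorem~\ref{retract} provides all of
these. To count composants we need two observations.

\begin{lemma}\label{chain}
In an HI continuum, a dense union of a chain of proper subcontinua is a
composant.
\end{lemma}

\begin{proof}
A proper subcontinuum that meets one member of the chain meets all larger
members. By density it does not contain all of these, so it is contained in
one of them.
\end{proof}

\begin{lemma}\label{monotone}
If $\mu$ is a monotone map of an HI continuum~$Y$ onto a nondegenerate
continuum~$Y'$ then $Y$ and~$Y'$ have the same number of composants.
\end{lemma}

\begin{proof}
Preimages of proper subcontinua are proper subcontinua. A subcontinuum of~$Y$
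that is mapped onto~$Y'$ meets every fiber and lies in none, so it contains
every fiber. Hence images of proper subcontinua are proper as well, and $\mu$
induces a bijection between the sets of composants.
\end{proof}

\subsection{Cubes and cones}

We fix an uncountable cardinal~$\kappa$. \emph{Up to the end of
Section~\ref{sec.preimages} all continua have weight at most~$\kappa$.} Our
constructions respect this bound, because they use only Theorem~\ref{HvMP},
closed subspaces, compact Hausdorff quotients, and products and inverse
limits of at most $\kappa$ many spaces.

An \emph{ordinal cube} is a product of at most $\kappa$ many successor
ordinals below~$\kappa^+$, each with its order topology. Ordinal cubes are
compact and zero-dimensional, and a single point is one.

Let $K$ be a continuum, $E$ a subcontinuum and $T$ an ordinal cube. The
\emph{cone} $\Gamma(K,E,T)$ is the continuum obtained from $K\times T$ by
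collapsing $E\times T$ to a point, the \emph{vertex}. We write $\pt{k,\tau}$
for the image of~$(k,\tau)$ and $\pt{L,\tau}$ for that of $L\times\{\tau\}$.
If $E=\{e\}$ we write $\Gamma(K,e,T)$.

\begin{lemma}\label{cone}
A subcontinuum $\Lambda$ of $\Gamma(K,E,T)$ that misses the vertex is of the
form $\pt{L,\tau}$, with $L$ a continuum disjoint from~$E$. One that contains
the vertex is of the form $\bigcup_{\tau\in T}\pt{L_\tau,\tau}$, with each
$L_\tau$ a continuum that contains~$E$.
\end{lemma}

\begin{proof}
The first statement holds because $T$ is zero-dimensional. For the second let
$U\subseteq T$ be clopen. Sending everything outside the cone over~$U$ to the
vertex is a retraction, so $\Lambda$ meets the cone over~$U$ in a continuum.
Intersecting over all~$U$ that contain~$\tau$, we see that
$\Lambda\cap\pt{K,\tau}$ is a continuum. Its preimage~$L_\tau$ under the
monotone map $k\mapsto\pt{k,\tau}$ is a continuum too.
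\end{proof}

For a continuum~$Z$ we let $\Map(T,Z)$ be the space of maps from $T$ to~$Z$,
with the compact-open topology. It has weight at most~$\kappa$
\cite[3.4.16]{Eng}. We call a map $T\to Z$ \emph{tethered} if it lies in a
subcontinuum of $\Map(T,Z)$ that also contains a constant map; this is the
same as being pseudo-homotopic to a constant. A map $g:K\times T\to Z$, with
$K$ a continuum, is \emph{tethered} if $g(k,\cdot)$ is tethered for some, and
hence for every, $k\in K$. A tethered map stays tethered if we follow it by
another map or restrict it to a smaller cube.

\section{Extending maps}

In this section we prove a relative form of Theorem~\ref{HvMP}, in which the
preimage has to contain certain HI continua that are given in advance. We
start with finitely many continua. The proof inserts them as remainders, in
the manner of the pseudosuspensions of~\cite{Mac}.

\begin{lemma}\label{finite}
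Let $A$ be the topological sum of HI continua $A_1,\dots,A_p$ and let $g$ map
$A$ into a continuum~$Z$. Then there are an HI continuum $C\supseteq A$ and a
surjection $C\to Z$ that extends~$g$.
\end{lemma}

\begin{proof}
Fix~$i$, a point $a_i\in A_i$ and a dense subset $\{d_\xi:\xi<\kappa\}$
of~$A_i$. Turn $\kappa+1$ into an ordered continuum~$O$ by inserting an arc
between each $\xi$ and~$\xi+1$, and put
\[
R_i=\bigl(A_i\times(\kappa+1)\bigr)\cup
    \bigcup_{\xi<\kappa}\bigl(\{d_\xi\}\times[\xi,\xi+1]\bigr).
\]
This is a closed subset of $A_i\times O$ whose projection onto~$O$ is
monotone, so it is a continuum. Call $(a_i,0)$ and $(a_i,\kappa)$ its first
and last point, and let $f_i:R_i\to A_i$ be the projection. If a subcontinuum
of~$R_i$ contains the first and the last point then its image under~$f_i$
contains every~$d_\xi$, and so equals~$A_i$.

String together copies $R_i^0,R_i^1,\dots$ of~$R_i$, by identifying the last
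point of~$R_i^n$ with the first point $u_i^{n+1}$ of~$R_i^{n+1}$. The copies
of~$f_i$ define a map on the string. Take the closure of its graph in the
product of~$A_i$ and the one-point compactification of the string. This adds
a copy of~$A_i$ at infinity, and $f_i$ extends to a retraction onto that
copy. We let $S_i^n$ be the continuum $A_i\cup\bigcup_{m\ge n}R_i^m$.

Now we define HI continua~$H_n$ with points~$h_{n,i}$. Given these, $Z_n$
denotes the continuum obtained by attaching each $S_i^n$ to~$H_n$,
identifying $u_i^n$ with~$h_{n,i}$. By Theorem~\ref{HvMP} we can take $H_0$
with a map onto~$Z$; choose $h_{0,i}$ over~$g(a_i)$. Likewise take $H_{n+1}$
with a map onto the subcontinuum $H_n\cup\bigcup_iR_i^n$ of~$Z_n$, and choose
$h_{n+1,i}$ over~$u_i^{n+1}$. This map and the identity on the~$S_i^{n+1}$
form a surjection $Z_{n+1}\to Z_n$. Let $C$ be the inverse limit of
the~$Z_n$.

The bonding maps are one-to-one over~$A$, so $A$ is a subspace of~$C$. The
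map $H_0\to Z$ and the maps $g\circ f_i$ on the~$S_i^0$ form a surjection
$Z_0\to Z$. Composed with the projection $C\to Z_0$ it extends~$g$.

It remains to see that $C$ is HI. Collapsing each $S_i^n$ to~$h_{n,i}$
retracts $Z_n$ onto~$H_n$. These retractions turn the~$H_n$ into an inverse
sequence and induce a map~$q$ of~$C$ onto its limit, which is HI. The
sets~$A_i$ are sent to distinct points. If $x\in C\setminus A$ then for
large~$n$ the coordinate~$x_n$ lies outside every~$S_i^n$, and hence is also
the $n$th coordinate of~$q(x)$. So the fibers of~$q$ are the~$A_i$ and the
points of $C\setminus A$.

Let $L$ be a subcontinuum of~$C$ that meets both $A_i$ and its complement.
The same is true of its projection~$L_0$ in~$Z_0$. For large~$m$ the cut
points $u_i^m$ and~$u_i^{m+1}$ therefore belong to~$L_0$. The set
$L_0\cap R_i^m$ is then connected, being the image of~$L_0$ under the
retraction onto~$R_i^m$ that collapses the two sides. Thus
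$f_i[L_0\cap R_i^m]=A_i$ for all large~$m$. It follows that
$A_i\subseteq L_0$, and so $A_i\subseteq L$. Now Lemma~\ref{test} applies.
\end{proof}

Next we pass to families of continua, indexed first by an ordinal and then by
an ordinal cube. If the bonding maps of an inverse system are retractions
then we regard its terms as subspaces of the limit, consisting of eventually
constant threads.

\begin{lemma}\label{ordinal}
Let $K$ be an HI continuum, $e\in K$, and let $S=\zeta+1$ with
$\zeta<\kappa^+$. There are an HI continuum $C\supseteq K\times S$, a map
$\varphi:C\to\Gamma(K,e,S)$ that extends the quotient map, and a map
$(c,s)\mapsto\rho_s(c)$ from $C\times S$ to~$C$ such that
\begin{enumerate}
\item $\rho_s(k,s')=(k,\min\{s,s'\})$ and $\rho_0\circ\rho_s=\rho_0$;
\item if $\varphi(c)=\pt{k,s}$ then $\rho_0(c)=(k,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma_s=\Gamma(K,e,s+1)$. With the retractions
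$\pt{k,s'}\mapsto\pt{k,\min\{s,s'\}}$ these cones form a continuous inverse
system. We build a continuous inverse system of HI continua
$C_s\supseteq K\times(s+1)$, whose bonding maps are retractions that act on
these subspaces as in~(1). Along with it we build maps
$\varphi_s:C_s\to\Gamma_s$ that extend the quotient maps and commute with the
bonding maps.

Let $C_0=K\times\{0\}$, and at limits take inverse limits. Given~$C_s$, form
a continuum~$W$ by attaching $K\times\{s+1\}$ to~$C_s$, identifying $(e,s+1)$
with~$(e,s)$. Lemma~\ref{finite} gives an HI continuum~$C_{s+1}$ that
contains the sum of $C_s$ and $K\times\{s+1\}$, and a map $C_{s+1}\to W$ that
is the natural one on this sum. For the bonding map, follow it by the
retraction $W\to C_s$ that sends $(k,s+1)$ to~$(k,s)$. For~$\varphi_{s+1}$,
follow it by the map that is $\varphi_s$ on~$C_s$ and the quotient map on
$K\times\{s+1\}$.

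Finally let $C=C_\zeta$ and $\varphi=\varphi_\zeta$, and let $\rho_s$ be the
retraction onto~$C_s$. Then (1) and~(2) hold. Joint continuity needs checking
only at a limit ordinal~$s$. Let $(c_j,s_j)\to(c,s)$, with $s_j\le s$. For
each $s'<s$ we eventually have
$\rho_{s'}\rho_{s_j}(c_j)=\rho_{s'}(c_j)$, and this converges
to~$\rho_{s'}(c)$. As $C_s$ is the limit of the~$C_{s'}$, it follows that
$\rho_{s_j}(c_j)\to\rho_s(c)$.
\end{proof}

\begin{lemma}\label{cube}
Let $K$ be an HI continuum, $e\in K$, and let $T$ be an ordinal cube. There
are an HI continuum $C\supseteq K\times T$, for which the inclusion is
tethered, and a map $C\to\Gamma(K,e,T)$ that extends the quotient map.
\end{lemma}

\begin{proof}
Write $T=\prod_{i<\delta}S_i$ and $T_i=\prod_{j<i}S_j$. For $i\le\delta$ we
construct
\begin{itemize}
\item an HI continuum $C_i\supseteq K\times T_i$;
\item a map $\varphi_i:C_i\to\Gamma(K,e,T_i)$ that extends the quotient map;
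\item a subcontinuum $Q_i$ of $\Map(T,C_i)$ that contains all constant maps
and the map $\tau\mapsto(e,\tau{\restriction}i)$.
\end{itemize}
The $C_i$ will form an inverse system. Its bonding maps extend the
projections between the spaces $K\times T_i$, commute with the~$\varphi_i$,
and carry $Q_j$ into~$Q_i$ for $i<j$.

Start with $C_0=K$ and the constant maps. At limits take inverse limits of
all the data; this is possible because $\Map(T,\cdot)$ commutes with inverse
limits.

Given~$C_i$, apply Lemma~\ref{ordinal} to~$C_i$, its point $(e,0)$ and~$S_i$.
This yields $C_{i+1}\supseteq C_i\times S_i$ and maps $\varphi$
and~$\rho_s$. The bonding map is $\rho_0$, where we identify
$C_i\times\{0\}$ with~$C_i$. If $\varphi(c)=\pt{c',s}$ and
$\varphi_i(c')=\pt{k,\tau}$ then we put $\varphi_{i+1}(c)=\pt{k,(\tau,s)}$.
This map is well defined and continuous, and by~(2) it commutes with the
bonding maps. Let $Q_{i+1}$ be the union of the continua
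\[
\bigl\{\tau\mapsto(u(\tau),\tau_i):u\in Q_i\bigr\},\qquad
\bigl\{\tau\mapsto\rho_{\tau_i}(c):c\in C_{i+1}\bigr\}
\]
and the continuum of all constant maps. The first two have the maps
$\tau\mapsto(c,\tau_i)$, for $c\in C_i$, in common. The second contains the
constant maps with values in $C_i\times\{0\}$. So $Q_{i+1}$ is connected.
Composition with~$\rho_0$ carries the first continuum to~$Q_i$ and the other
two to constant maps.

The continuum $C=C_\delta$ is as required.
\end{proof}

\begin{proposition}\label{extension}
Let $A$ be the sum of finitely many spaces $K_i\times T_i$, where the~$K_i$
are HI continua and the~$T_i$ are ordinal cubes. Let $g$ be a map of~$A$ into
a continuum~$Z$ that is tethered on each summand. Then $g$ extends to an HI
continuum $C\supseteq A$ in which the inclusion of each summand is tethered.
\end{proposition}

\begin{proof}
By Lemma~\ref{finite} it suffices to treat a single summand $K\times T$. Take
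a subcontinuum~$Q$ of $\Map(T,Z)$ that contains all maps $g(k,\cdot)$ and a
constant map. By Lemma~\ref{finite} the map $k\mapsto g(k,\cdot)$ extends to
a map of an HI continuum $K^+\supseteq K$ onto~$Q$. Thus $g$ extends to
$K^+\times T$, and the extension is constant on $\{e\}\times T$ for some
$e\in K^+$. It therefore factors through $\Gamma(K^+,e,T)$, and we apply
Lemma~\ref{cube} to~$K^+$.
\end{proof}

\section{Scaffolds}

This section describes one step of the tower of Section~\ref{sec.tower}. We
enlarge an HI continuum~$A$ to an HI continuum~$B$ that retracts onto it, in
such a way that $B\setminus A$ is mapped into a prescribed part of~$A$.

\subsection{Addresses}

Fix an ordinal cube~$T$. For a finite sequence~$s$ of countable ordinals let
$M(s)$ be the set of those $\eta\in(\omega_1+1)^\omega$ that begin with~$s$;
it is a copy of an ordinal cube. Put
\[
F(s)=\bigl(T\times M(s)\bigr)\cup\{*\},
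\]
where $*$ is an isolated point. For $f\in F(s)$ and $\tau\in T$ we define
$f\cdot\tau=\sigma$ if $f=(\sigma,\eta)$, and $*\cdot\tau=\tau$. So $*$ stays
at~$\tau$, whereas $(\sigma,\eta)$ jumps to~$\sigma$ and leaves the
mark~$\eta$.

We shall also use the \emph{starless variant}, in which
$F(s)=T\times M(s)$. Everything below holds for both variants; in the
starless one, references to~$*$ are to be ignored.

Given finite sequences $s_0,s_1,\dots$ we write $F_n=F(s_n)$. An
\emph{address} is an element of one of the compact spaces
\[
\Omega_n=\Bigl\{(\tau_m,f_m)_{m\ge n}\in\prod_{m\ge n}(T\times F_m):
  \tau_m=f_m\cdot\tau_{m+1}\text{ for all }m\ge n\Bigr\}.
\]
Deleting the first term of $t\in\Omega_n$ gives $t^+\in\Omega_{n+1}$. For all
$t'\in\Omega_{n+1}$ and $f\in F_n$ there is exactly one $t\in\Omega_n$ with
$t^+=t'$ and $f_n=f$. Two addresses are \emph{equivalent} if they agree from
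some index on. By $t^\tau$ we denote the constant address with
terms~$(\tau,*)$, whatever its first index.

A \emph{scaffold} on a continuum~$A$ consists of finite sequences~$s_n$, HI
continua~$K_n$, and maps $v_n:K_n\times F_n\to K_{n+1}$ and
$\gamma_n:K_n\times\Omega_n\to A$, for $n\in\omega$, such that
\begin{itemize}
\item[(S1)] $v_n$ is tethered on $K_n\times\bigl(T\times M(s_n)\bigr)$;
\item[(S2)] $\gamma_n(k,t)=\gamma_{n+1}\bigl(v_n(k,f_n),t^+\bigr)$ whenever
$t=(\tau_m,f_m)_{m\ge n}$;
\item[(S3)] every nonempty open $U\subseteq A$ contains
$\gamma_n[\{k\}\times\Omega_n]$ for some~$n$ and some $k\in K_n$.
\end{itemize}
By (S2), if an $n$ works for~$U$ in~(S3) then so does every larger one. If we
lengthen the sequences~$s_n$ and restrict the maps then we obtain a scaffold
again. Every HI continuum~$H$ has a \emph{trivial} scaffold: $s_n$ is empty,
$K_n=H$, and $v_n$ and~$\gamma_n$ are the projections.

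\subsection{Enlarging a continuum}

\begin{proposition}\label{step}
Let $A$ be an HI continuum with a scaffold $(s_n,K_n,v_n,\gamma_n)_n$. There
are an HI continuum $B\supseteq A$ with a scaffold
$(s_n,K'_n,v'_n,\gamma'_n)_n$, where $K'_n\supseteq K_n$, and retractions
$r:B\to A$ and $r_n:K'_n\to K_n$, such that
\begin{enumerate}
\item $r_{n+1}v'_n(k,f)=v_n(r_nk,f)$ and
      $r\gamma'_n(k,t)=\gamma_n(r_nk,t)$;
\item $r[B\setminus A]\subseteq\bigcup_n\gamma_n[K_n\times\Omega_n]$;
\item the values of each $\gamma'_n$ lie in $B\setminus A$, and if
      $\gamma'_n(k,t)=\gamma'_m(k',t')$ then $t$ and~$t'$ are equivalent.
\end{enumerate}
\end{proposition}

The proof has four stages. We construct the~$K'_n$, use them to build an HI
continuum~$G$ that will be the quotient~$B/A$, then define~$B$, and finally
complete its scaffold.

\begin{proof}[The continua $K'_n$]
Let $K'_0=K_0$ and assume that $K'_n$ and~$r_n$ have been found. Let $V_n$ be
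the continuum obtained by attaching $K'_n\times F_n$ to~$K_{n+1}$ by means
of~$v_n$. Let $V_n^\circ$ be the subcontinuum obtained by attaching only
$K'_n\times T\times M(s_n)$.

By (S1) the natural map of $K'_n\times T\times M(s_n)$ into~$V_n^\circ$ is
tethered. Proposition~\ref{extension} gives an HI continuum~$J_n$ that
contains the sum of $K_{n+1}$ and $K'_n\times T\times M(s_n)$, the latter
with tethered inclusion, and a map $J_n\to V_n^\circ$ that is the natural one
on this sum. Lemma~\ref{finite} then gives an HI continuum~$K'_{n+1}$ that
contains the sum of $J_n$ and $K'_n\times\{*\}$, and a map
$\psi_n:K'_{n+1}\to V_n$ that extends the previous map and is the natural one
on $K'_n\times\{*\}$.

We let $v'_n$ be the inclusion of $K'_n\times F_n$ into~$K'_{n+1}$. It
satisfies~(S1) and its image is disjoint from~$K_{n+1}$. We let $r_{n+1}$ be
$\psi_n$ followed by the retraction $V_n\to K_{n+1}$ that sends $(k,f)$ to
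$v_n(r_nk,f)$. This gives the first half of~(1).
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[The continuum $G$]
Let $G_n=\Gamma(K'_n,K_n,T)$, with vertex~$p_n$. Define
$b_n:G_{n+1}\to G_n$ by
\[
b_n\pt{x,\tau}=
\begin{cases}
p_n&\text{if }\psi_n(x)\in K_{n+1},\\
\pt{k,f\cdot\tau}&\text{if $\psi_n(x)$ is the image of }
                  (k,f)\in K'_n\times F_n.
\end{cases}
\]
The two cases agree where they overlap, so $b_n$ is continuous, and
$b_n(p_{n+1})=p_n$. It is onto because
\begin{equation}\label{jump}
b_n\pt{v'_n(k,(\sigma,\eta)),\tau}=\pt{k,\sigma}\qquad\text{for all }\tau.
\end{equation}
Let $G$ be the inverse limit of the~$G_n$ and let $p=(p_n)_n$. Since
$K'_1\ne K_1$, the continuum~$G$ is nondegenerate.

Let $L$ be a subcontinuum of~$K'_{n+1}$ that contains~$K_{n+1}$. We claim
that the set $b_n[\pt{L,\tau}]$ does not depend on~$\tau$. Indeed, $L$ is
comparable with~$J_n$. If $L\subseteq J_n$ then
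$\psi_n[L]\subseteq V_n^\circ$, and for $x\in L$ the point $b_n\pt{x,\tau}$
does not depend on~$\tau$. If $L\supseteq J_n$ then the set is all of~$G_n$,
by~\eqref{jump}. We may therefore call it~$\beta(L)$. The continua~$L$ in
question form a chain, and hence so do the sets~$\beta(L)$.

Now let $\Lambda$ and~$\Lambda'$ be subcontinua of~$G_{n+1}$ that meet. We
use Lemma~\ref{cone} to show that $b_n[\Lambda]$ and~$b_n[\Lambda']$ are
comparable. If neither contains the vertex then $\Lambda=\pt{L,\tau}$ and
$\Lambda'=\pt{L',\tau}$, where $L$ and~$L'$ meet and so are comparable. If
only $\Lambda$ contains the vertex then $\Lambda'=\pt{L',\tau}$, where $L'$
meets~$L_\tau$ and misses~$K_{n+1}$. Then $L'\subseteq L_\tau$ and so
$\Lambda'\subseteq\Lambda$. If both contain the vertex then the images are
$\bigcup_\tau\beta(L_\tau)$ and $\bigcup_\tau\beta(L'_\tau)$, and the unions
of two subfamilies of a chain are comparable.

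Thus two subcontinua of~$G$ that meet have comparable projections in
every~$G_n$. It follows that they are comparable, and so $G$ is HI.
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[The continuum $B$]
Let $z\in G$ with $z_n\ne p_n$. For $m\ge n$ we can write
$z_m=\pt{x_m,\tau_m}$ in a unique way, with $x_m\notin K_m$. Moreover
$\psi_m(x_{m+1})=(x_m,f_m)$ for a unique $f_m\in F_m$, and
$\tau_m=f_m\cdot\tau_{m+1}$. So $z$ determines an address
$t=(\tau_m,f_m)_{m\ge n}$. Both $x_n$ and~$t$ depend continuously on~$z$ in
the open set $\{z:z_n\ne p_n\}$. Put
\[
g(z)=\gamma_n(r_nx_n,t).
\]
Since $r_{m+1}x_{m+1}=v_m(r_mx_m,f_m)$, condition~(S2) shows that this does
not depend on~$n$. We have defined a map $g:G\setminus\{p\}\to A$. Let
\[
B=(A\times\{p\})\cup\bigl\{(g(z),z):z\ne p\bigr\},
\]
a closed subset of $A\times G$. We identify $A$ with $A\times\{p\}$ and let
$r$ be the first projection. Then (2) holds.

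Let $L$ be a nondegenerate subcontinuum of~$G$ that contains~$p$. We claim
that $A$ lies in the closure of the graph of~$g$ over $L\setminus\{p\}$. Let
$U\subseteq A$ be open and nonempty and let $N$ be a neighborhood of~$p$.
Take $n$ so large that the projection~$L_n$ of~$L$ in~$G_n$ is nondegenerate,
that $N\supseteq\{z:z_n\in W\}$ for some neighborhood~$W$ of~$p_n$, and that
$\gamma_n[\{k\}\times\Omega_n]\subseteq U$ for some $k\in K_n$.

By Lemma~\ref{cone} the continuum~$L_n$ contains a set $\pt{L',\tau}$, where
$L'$ is a continuum that properly contains~$K_n$. As $K_n$ is nowhere dense
in~$L'$, there are points $x\in L'\setminus K_n$ arbitrarily close to~$k$. If
$x$ is close enough then $\pt{x,\tau}\in W$ and, by compactness
of~$\Omega_n$, also $\gamma_n[\{r_nx\}\times\Omega_n]\subseteq U$. Any
$z\in L$ with $z_n=\pt{x,\tau}$ then lies in $N\setminus\{p\}$ and has
$g(z)\in U$. This proves the claim.

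By the claim, a subcontinuum of~$B$ that meets both $A$ and $B\setminus A$
contains~$A$. Lemma~\ref{test}, applied to the projection $B\to G$, shows
that $B$ is an HI continuum. The case $L=G$ shows that $B\setminus A$ is
dense in~$B$.
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[The scaffold on $B$]
Let $k\in K'_n$ and $t=(\tau_m,f_m)_{m\ge n}\in\Omega_n$. Put $x_n=k$ and
$x_{m+1}=v'_m(x_m,f_m)$. The points $\pt{x_m,\tau_m}$, for $m\ge n$, are the
coordinates of a point $z\in G$ that depends continuously on~$(k,t)$. Because
$x_{n+1}\notin K_{n+1}$ we have $z_{n+1}\ne p_{n+1}$, and the address that
$z$ determines in~$\Omega_{n+1}$ is~$t^+$. We put
$\gamma'_n(k,t)=(g(z),z)$. Then (S2) and~(3) are clear. The second half
of~(1) holds because
\[
g(z)=\gamma_{n+1}(r_{n+1}x_{n+1},t^+)
    =\gamma_{n+1}\bigl(v_n(r_nk,f_n),t^+\bigr)=\gamma_n(r_nk,t).
\]

To verify~(S3) let $U\subseteq B$ be open and nonempty. Since $B\setminus A$
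is dense, there are an~$n$ and a nonempty open
$W\subseteq G_n\setminus\{p_n\}$ such that $U$ contains every $(g(z),z)$ with
$z_n\in W$. Take $\pt{x,\sigma}\in W$ and $\eta\in M(s_n)$, and let
$k=v'_n(x,(\sigma,\eta))$. By~\eqref{jump} we have
$\gamma'_{n+1}[\{k\}\times\Omega_{n+1}]\subseteq U$.
\end{proof}

\section{Prescribing the number of composants}\label{sec.tower}

Bellamy's continuum with two composants is the limit of an
$\omega_1$-sequence of continua and retractions~\cite{Bel}, and Smith
followed the same plan in~\cite{Sm80,Sm84}. The eventually constant threads
form one composant and the remaining threads form the other. We use such a
tower too. The difference is that at stage~$\alpha$ we record~$\alpha$ in the
marks of all jumps. A mark can record only countably many ordinals, and this
leaves us with just the threads that we want.

\begin{theorem}\label{retract}
Let $\lambda=\theta^\nu$, where $\theta$ and~$\nu$ are nonzero cardinals that
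are at most~$\kappa$. Every HI continuum~$H$ of weight at most~$\kappa$ is a
retract of an HI continuum of weight at most~$\kappa$ that has exactly
$\lambda$ composants.
\end{theorem}

If $\lambda=1$ we use the starless variant, with $T$ a single point.
Otherwise we use the variant with~$*$ and an ordinal cube~$T$ with
$1+|T|=\lambda$: the ordinal $\lambda-1$ if $\lambda$ is finite, and the cube
$(\theta+1)^\nu$ if it is infinite. We first build the tower, then exhibit
$\lambda$~composants of its limit, and then show that there are no others.

\begin{proof}[Building the tower]
We construct HI continua~$Y_\alpha$, for $\alpha<\omega_1$, with scaffolds
$(s_n^\alpha,K_n^\alpha,v_n^\alpha,\gamma_n^\alpha)_n$; the associated spaces
are denoted $F_n^\alpha$ and~$\Omega_n^\alpha$. The~$Y_\alpha$ will form a
continuous inverse system whose bonding maps are retractions, and for
each~$n$ so will the~$K_n^\alpha$. In each of these systems we write
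$\pi_\alpha$ for any bonding map onto the $\alpha$th term.

For $\alpha\le\beta$ we write $\alpha\le_n\beta$ if $s_n^\beta$
extends~$s_n^\alpha$ and
\[
\pi_\alpha v_n^\beta(k,f)=v_n^\alpha(\pi_\alpha k,f)
\qquad\text{for all }k\in K_n^\beta\text{ and }f\in F_n^\beta.
\]
Each relation $\le_n$ is transitive. For $\alpha<\beta$ we require:
\begin{itemize}
\item[(R1)] $\pi_\alpha v_n^\beta(k,*)=v_n^\alpha(\pi_\alpha k,*)$ for
all~$n$ and all $k\in K_n^\beta$;
\item[(R2)] for all sufficiently large~$n$ we have $\alpha\le_n\beta$, and
$\pi_\alpha\gamma_n^\beta(k,t)=\gamma_n^\alpha(\pi_\alpha k,t)$ for all
$(k,t)\in K_n^\beta\times\Omega_n^\beta$.
\end{itemize}

Let $Y_0=H$, with the trivial scaffold. Given~$Y_\alpha$, let
$s_n^{\alpha+1}$ be $s_n^\alpha$ followed by the term~$\alpha$. Restrict the
scaffold of~$Y_\alpha$ to these longer sequences and apply
Proposition~\ref{step} to get $Y_{\alpha+1}$ and its scaffold. The
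requirements are preserved, by Proposition~\ref{step}(1).

Let $\delta$ be a limit ordinal, and let $Y_\delta$ and the~$K_n^\delta$ be
the inverse limits. As in the construction of an Aronszajn tree we follow a
cofinal sequence slowly. Take $\alpha_0<\alpha_1<\cdots$ cofinal in~$\delta$,
and $0=n_0<n_1<\cdots$ such that $\alpha_j\le_n\alpha_i$ whenever $j\le i$
and $n\ge n_i$. Put $\delta(n)=\alpha_i$ for $n_i\le n<n_{i+1}$. We let
$s_n^\delta=s_n^{\delta(n)}$ and, for $f\ne *$,
\[
v_n^\delta(k,f)=v_n^{\delta(n)}(\pi_{\delta(n)}k,f)
 \in K_{n+1}^{\delta(n)}\subseteq K_{n+1}^\delta.
\]
We let $v_n^\delta(\cdot,*)$ be the limit of the maps $v_n^\alpha(\cdot,*)$,
which exists by~(R1). Then (S1) and~(R1) hold, and $\delta(n)\le_n\delta$. If
$\alpha<\alpha_j$ then for all large~$n$ we have
$\alpha\le_n\alpha_j\le_n\delta(n)\le_n\delta$, and so $\alpha\le_n\delta$.

To define $\gamma_n^\delta$ take $k\in K_n^\delta$ and
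$t=(\tau_m,f_m)_{m\ge n}\in\Omega_n^\delta$. Put $k_n=k$ and
$k_{m+1}=v_m^\delta(k_m,f_m)$, and let $t_m$ be the tail of~$t$ that starts
at~$m$. Let $\alpha<\delta$ and consider those $m\ge n$ for which
$\alpha\le_l\delta$ for all $l\ge m$. For these~$m$ the point
$\gamma_m^\alpha(\pi_\alpha k_m,t_m)$ of~$Y_\alpha$ is defined, and by~(S2)
it does not depend on~$m$. By~(R2) these points form a thread as $\alpha$
varies. This thread is $\gamma_n^\delta(k,t)$. Each of its coordinates is
continuous in~$(k,t)$, and (S2) and~(R2) hold by definition.

To verify~(S3) it suffices to consider a set $\pi_\alpha^{-1}[U]$, with
$U\subseteq Y_\alpha$ open and nonempty. Take $n$ so large that the equality
in~(R2) holds for $\alpha$ and~$\delta$, and that
$\gamma_n^\alpha[\{k\}\times\Omega_n^\alpha]\subseteq U$ for some
$k\in K_n^\alpha$. The same~$k$, as a point of~$K_n^\delta$, works for
$\pi_\alpha^{-1}[U]$.

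This completes the recursion. The limit~$Y$ of the~$Y_\alpha$ is an HI
continuum of weight at most~$\kappa$, and it retracts onto $Y_0=H$.
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[Finding the composants]
The $Y_\alpha$ form a chain of proper subcontinua of~$Y$ whose union~$D$ is
dense. By Lemma~\ref{chain} the set~$D$ is a composant.

In the variant with~$*$ let $\tau\in T$ and put
$L_{n,\tau}^\alpha=\gamma_n^\alpha[K_n^\alpha\times\{t^\tau\}]$. By~(S2)
these continua increase with~$n$. For $\alpha<\beta$ the equality
\[
\pi_\alpha\gamma_n^\beta(k,t^\tau)=\gamma_n^\alpha(\pi_\alpha k,t^\tau)
\]
holds for large~$n$, by~(R2). By (S2) and~(R1) it then holds for \emph{all}~$n$.
Hence $\pi_\alpha[L_{n,\tau}^\beta]=L_{n,\tau}^\alpha$, and the inverse limit
$L_{n,\tau}$ of these continua is a subcontinuum of~$Y$ that projects onto
each of them.

By~(S3) the set $C_\tau=\bigcup_nL_{n,\tau}$ is dense in~$Y$. It is disjoint
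from~$D$, because $L_{n,\tau}^{\alpha+1}$ misses~$Y_\alpha$ by
Proposition~\ref{step}(3). So the~$L_{n,\tau}$ are proper and $C_\tau$ is a
composant. If $\sigma\ne\tau$ then $t^\sigma$ and~$t^\tau$ are not
equivalent, and Proposition~\ref{step}(3), applied to~$Y_1$, shows that
$C_\sigma\cap C_\tau=\emptyset$.

In either variant we have found $\lambda$ composants.
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[There are no other composants]
Let $y=(y_\alpha)_\alpha$ be a point of $Y\setminus D$ and put
\[
E=\{\alpha\ge1:y_{\alpha+1}\notin Y_\alpha\}.
\]
For $\alpha\ge1$ outside~$E$ we have $y_{\alpha+1}=y_\alpha$. The system is
continuous and $y$ is not eventually constant, so $E$ is uncountable.

Let $\alpha\in E$. By Proposition~\ref{step}(2) we have
$y_\alpha=\gamma_n^\alpha(k,t)$ for some~$n$, some~$k$ and some
$t\in\Omega_n^{\alpha+1}$; call this address~$t(\alpha)$. By~(S2) we may
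replace $t(\alpha)$ by any of its tails, at the cost of changing~$k$. So (R2)
gives:
\begin{equation}\label{tail}
\text{if }\beta\le\alpha\text{ then }y_\beta=\gamma_m^\beta(k',t')
\text{ for some $m$, some $k'$ and some tail $t'$ of }t(\alpha).
\end{equation}
Take $\beta=1$ and apply Proposition~\ref{step}(3) to~$Y_1$. We see that the
addresses $t(\alpha)$, for $\alpha\in E$, are all equivalent to one address
$(\tau_m,f_m)_m$. Thus for each $\alpha\in E$ we have
$f_m\in F_m^{\alpha+1}$ for all large~$m$.

Suppose that $f_m=(\sigma_m,\eta_m)\ne *$ for infinitely many~$m$. If such an
$f_m$ belongs to $F_m^{\alpha+1}$ then $\eta_m$ begins
with~$s_m^{\alpha+1}$, and so $\alpha$ is a term of~$\eta_m$. Hence every
$\alpha\in E$ is a term of one of the sequences~$\eta_m$. This is impossible,
as these sequences have only countably many terms altogether.

In the starless variant this is a contradiction, so there $Y=D$. In the other
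variant we find that $f_m=*$ for all large~$m$. Then $\tau_m$ is eventually
constant, say with value~$\tau$. Since $E$ is unbounded, \eqref{tail} gives
for every~$\beta$ an $n(\beta)$ with $y_\beta\in L_{n(\beta),\tau}^\beta$.
Some~$n$ equals $n(\beta)$ for uncountably many~$\beta$, and then
$y\in L_{n,\tau}\subseteq C_\tau$.
\end{proof}

\section{Weakly confluent preimages}\label{sec.preimages}

We can now give the promised strengthening of Theorem~\ref{HvMP}. That
theorem is stated for the covering dimension. We include the two inductive
dimensions, which for nonmetric compact spaces may be larger. This needs only
a second look at the last step of the proof in~\cite{HvMP}, which we follow.

\begin{theorem}\label{main}
Let $X$ be a continuum and let $\kappa$ be an uncountable cardinal with
$w(X)\le\kappa$. Let $\lambda=\theta^\nu$, where $\theta$ and~$\nu$ are
nonzero cardinals that are at most~$\kappa$; for example, $\lambda$ may be
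any cardinal with $1\le\lambda\le\kappa$, or $\lambda=2^\kappa$. Then $X$ is
a weakly confluent image of a hereditarily indecomposable continuum~$Y$ such
that
\begin{enumerate}
\item $w(Y)=\kappa$;
\item $\dim Y=\ind Y=\Ind Y=1$;
\item $Y$ has exactly $\lambda$ composants.
\end{enumerate}
\end{theorem}

\begin{proof}[Making the preimage]
Let $U$ be the set of points of~$\I^\kappa$ that have at most one coordinate
outside the Cantor set. By \cite[Lemma~4.6]{HvMP} and its proof, $U$ is a
continuum and there is a monotone surjection $m:U\to\I^\kappa$. Embed
$X\times\I^\kappa$ in~$\I^\kappa$ and let $X_1$ be its preimage under~$m$.
This is a continuum that maps onto~$\I^\kappa$, and onto~$X$ by a monotone
map.

Theorem~\ref{HvMP} gives an HI continuum~$H$ with a weakly confluent map
onto~$X_1$. By Theorem~\ref{retract} the continuum~$H$ is a retract of an HI
continuum~$Y'$ with exactly $\lambda$ composants. The composition
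$Y'\to X_1$ is weakly confluent. Factor it into a monotone surjection
$\mu:Y'\to Y$ and a light map $\ell:Y\to X_1$ \cite[6.2.22]{Eng}.

The continuum~$Y$ is HI, and by Lemma~\ref{monotone} it has exactly $\lambda$
composants. The map~$\ell$ is weakly confluent, and hence so is the
composition $Y\to X_1\to X$. Finally $w(Y)=\kappa$, because $Y$ is an image
of~$Y'$ and maps onto~$\I^\kappa$.
\renewcommand\qedsymbol{}
\end{proof}

\begin{proof}[Computing the dimensions]
If $a\in\I$ is outside the Cantor set then $\{x\in U:x_\alpha=a\}$ is a
Cantor cube, and a finite union of compact zero-dimensional sets is
zero-dimensional. Using boxes whose boundaries lie in finitely many such
sets, we see that $X_1$ has a base of open sets~$W$ whose boundaries
$\cl W\setminus W$ are zero-dimensional or empty.

Let $O$ be a neighborhood of $y\in Y$. The fiber of~$\ell$ through~$y$ is
zero-dimensional, so it is covered by disjoint open sets $O_1$ and~$O_2$ with
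$y\in O_1\subseteq O$. Since $\ell$ is closed, there is a basic
neighborhood~$W$ of~$\ell(y)$ with $\ell^{-1}[\cl W]\subseteq O_1\cup O_2$.
The boundary of $O_1\cap\ell^{-1}[W]$ lies in $\ell^{-1}[\cl W\setminus W]$.
As $\ell$ is light, this compact set contains no nondegenerate continuum, and
so it is zero-dimensional or empty. Hence $\ind Y\le1$. Covering a closed set
by finitely many such neighborhoods gives $\Ind Y\le1$, and
$\dim Y\le\Ind Y$ \cite[7.2.8]{Eng}. All three dimensions are at least~$1$
because $Y$ is a nondegenerate continuum.
\end{proof}

\begin{corollary}
Every nonmetrizable continuum is a weakly confluent image of a
one-dimensional HI continuum of the same weight that has only one composant,
and so is not irreducible between any two of its points. For a metrizable
continuum there is such a preimage of weight~$\aleph_1$. \qed
\end{corollary}

\begin{remark}
The cardinal~$\kappa$ in Theorem~\ref{main} has to be uncountable, since for
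$\kappa=\aleph_0$ the only possible value is $\lambda=2^{\aleph_0}$
\cite{Maz}. In particular the weight~$\aleph_1$ in the corollary cannot be
lowered.
\end{remark}

\section{Set-theoretic considerations}

A continuum of weight~$\kappa$ has at most $2^\kappa$ points, and hence at
most $2^\kappa$ composants. So the strongest conceivable form of
Theorem~\ref{main} would allow every $\lambda$ with $1\le\lambda\le2^\kappa$.
If $2^\kappa=\kappa^+$ then the theorem says exactly this. The following
proposition shows that the stronger form cannot be proved in ZFC, already for
$\kappa=\aleph_1$. It is therefore independent of ZFC. The proof is a
standard argument with isomorphic names.

\begin{proposition}
Add $\aleph_4$ Cohen reals to a model of the Generalized Continuum
Hypothesis. In the extension $2^{\aleph_1}=\aleph_4$, and no indecomposable
continuum of weight~$\aleph_1$ has exactly $\aleph_3$ composants.
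\end{proposition}

\begin{proof}
We force with the finite partial functions from $\omega_4$ to~$2$. The value
of~$2^{\aleph_1}$ is the usual count of nice names. In the extension let
$Y\subseteq\I^{\omega_1}$ be an indecomposable continuum with at least
$\aleph_3$ composants. We show that it has at least~$\aleph_4$.

Code $Y$ by the set of rational open boxes that miss it, and code a point by
the set of such boxes that contain it. These codes are subsets of a ground
model set of size~$\aleph_1$. Take nice names $\dot c$ and~$\dot x_i$, for
$i<\omega_3$, and a condition~$p$ in the generic filter, such that $\dot c$
names the code of~$Y$ and $p$ forces that the~$\dot x_i$ code points in
pairwise different composants of the continuum coded by~$\dot c$. By the
countable chain condition there is for each~$i$ a set $I_i\subseteq\omega_4$
of size~$\aleph_1$ that contains all coordinates used by $p$, $\dot c$
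and~$\dot x_i$.

In the ground model $\aleph_2^{\aleph_1}=\aleph_2$. So we may assume that
the~$I_i$ form a $\Delta$-system with root~$R$ \cite[II.1.6]{Kun}, and that
the sets $I_i\setminus R$ have the same size. There are only $\aleph_2$ nice
names that use a given set of $\aleph_1$ coordinates. Hence there are
$i\ne j$ and a bijection $I_i\to I_j$ that is the identity on~$R$ and carries
$\dot x_i$ to~$\dot x_j$.

Choose $\aleph_4$ injections of~$I_i$ into~$\omega_4$ that are the identity
on~$R$ and whose ranges are pairwise disjoint outside~$R$. They carry
$\dot x_i$ to names $\dot y_\xi$, for $\xi<\omega_4$. If $\xi\ne\xi'$ then
some permutation of~$\omega_4$ that is the identity on~$R$ carries
$(\dot x_i,\dot x_j)$ to $(\dot y_\xi,\dot y_{\xi'})$. The induced
automorphism of the forcing fixes $p$ and~$\dot c$. Therefore $p$ forces that
the~$\dot y_\xi$ code points in pairwise different composants.
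\end{proof}

\end{document}
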